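\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\title{\bf Uniqueness for a Variational Wave Equation from the Conservation of Energy and Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the uniqueness theorem of Bressan, Chen and Zhang for the equation $u_{tt}-c(u)(c(u)u_x)_x=0$. Uniqueness is proved in a larger, weakly closed class of solutions, where the energy measures need only dominate the energy densities of $u$. The wave speed need not be smooth: it suffices that $c'$ have a modulus of continuity $\omega$ with $\int_0^1 ds/\sqrt{s\,\omega(s)}=\infty$. This condition is optimal. Whenever it fails, there are a wave speed and initial data in $H^1\times L^2$ with a continuum of conservative solutions. The uniqueness theorem is local in space and holds for systems. Its proof takes the potentials of energy and momentum as independent variables. In these variables every solution is Lipschitz continuous, and two solutions can be compared by an $L^2$ estimate.
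\end{abstract}

\section{Introduction}

Consider the variational wave equation
\begin{equation}\label{vwe}
u_{tt}-c(u)\bigl(c(u)u_x\bigr)_x=0,\qquad u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1,
\end{equation}
where $u_{0,x},u_1\in L^2(\R)$ and the speed $c\in C^1(\R)$ satisfies
\begin{equation}\label{cb}
0<c_0\le c(u)\le M,\qquad |c'(u)|\le M .
\end{equation}
The gradient of a smooth solution can blow up in finite time \cite{GHZ}, after which weak solutions are not unique. One of them is selected by keeping track of the energies $R^2$ and $S^2$ of backward and forward waves, where
\begin{equation}\label{RS}
R\doteq u_t+c(u)u_x,\qquad S\doteq u_t-c(u)u_x .
\end{equation}
We recall the notion of solution used in \cite{BCZ}. Throughout the paper, weak convergence of measures is tested against continuous functions with compact support.

{\bf Definition 1.} Let $u$ be a continuous distributional solution of (\ref{vwe}) on $[0,T]\times\R$, with $t\mapsto(u_t,u_x)(t,\cdot)$ continuous into $L^p_{loc}$ for $1\le p<2$. It is {\em conservative} if there are positive measures $\mu^t_-,\mu^t_+$, weakly continuous in $t$, such that:
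\begin{itemize}
\item[(i)] $\mu_-^t(\R)+\mu_+^t(\R)=\int(R^2+S^2)(0,x)\,dx$ for all $t$.
\item[(ii)] For all $t$, their absolutely continuous parts are $R^2dx$ and $S^2dx$.
\item[(iii)] For a.e.\ $t$, their singular parts are carried by the set $\{c'(u)=0\}$.
\item[(iv)] The function $f\doteq\frac{c'}{2c}(R^2S-RS^2)$ is locally integrable, and
\begin{equation}\label{bal}
(\mu_-)_t-(c\mu_-)_x=f,\qquad(\mu_+)_t+(c\mu_+)_x=-f .
\end{equation}
\end{itemize}

The following theorem is due to Bressan and Zheng \cite{BZ} for existence, and to Bressan, Chen and Zhang for uniqueness. We quote it from \cite[Theorems 1--3]{BCZ}.

{\bf Theorem 1.} {\it Let $c$ be smooth and satisfy (\ref{cb}). If $u_0$ is absolutely continuous and $u_{0,x},u_1\in L^2(\R)$, then (\ref{vwe}) has a conservative solution, defined for all times. If $u_0\in H^1(\R)$, this solution is unique.}

The uniqueness proof, which builds on an idea of Dafermos \cite{D}, was later adapted to a liquid crystal system \cite{CCD} and to scalar equations with more general coefficients \cite{CCDS}. A metric for which the flow is Lipschitz continuous was constructed in \cite{BC}. Holden and Raynaud \cite{HR} obtained a semigroup of solutions for data whose energy has a singular part. Grunert and Reigstad \cite{GR} extended this construction to a system in which the energy densities exceed $R^2$ and $S^2$.

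These uniqueness results have two limitations. First, they assume (ii) and (iii). These are the properties one cannot read off from a weak limit, and (ii) is actually lost if the data oscillate. Second, the proofs end with a semilinear system whose coefficients must be Lipschitz continuous, which requires a bound on $c''$. The aim of this paper is to remove (ii)--(iii), and to find the exact modulus of continuity that uniqueness requires of $c'$.

Given two positive measures $\mu_\pm$, set
\[
e\doteq\frac{\mu_-+\mu_+}{2},\qquad n\doteq\frac{\mu_--\mu_+}{2}.
\]
For a smooth solution one has $e=u_t^2+c^2u_x^2$ and $n=2cu_tu_x$. Energy and momentum are conserved:
\begin{equation}\label{em}
e_t-\bigl(c(u)\,n\bigr)_x=0,\qquad\Bigl(\frac n{c(u)}\Bigr)_t-e_x=0,
\end{equation}
and (\ref{vwe}) can be written as
\begin{equation}\label{rel}
u_{tt}-(c^2u_x)_x=\frac{c'}{2c}\bigl(u_t^2-c^2u_x^2\bigr)-\frac{c'}{2c}\,e .
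\end{equation}
We take (\ref{em})--(\ref{rel}) as the definition of a solution. It costs nothing more to let $u=(u^1,\dots,u^N)$ take values in $\R^N$, and to replace (\ref{rel}) by
\begin{equation}\label{sys}
u_{tt}-\bigl(c^2(u)u_x\bigr)_x=\sum_{i,j=1}^NB_{ij}(u)\bigl(u^i_tu^j_t-c^2(u)u^i_xu^j_x\bigr)-g(u)\,e ,
\end{equation}
with continuous coefficients $B_{ij},g:\R^N\to\R^N$. The critical points of $\iint(|u_t|^2-c^2(u)|u_x|^2)\,dxdt$, among maps into a submanifold of $\R^N$, satisfy a system of this form. The case of the sphere gives the equations studied in \cite{CCD}.

{\bf Definition 2.} Let $I\subseteq\R$ be an open interval. A triple $(u,\mu_-,\mu_+)$ is a {\em relaxed solution} of (\ref{sys}) on $[0,T]\times I$ if the following holds.
\begin{itemize}
\item[(a)] The function $u\in H^1_{loc}$ is continuous. The derivatives $u_t(t,\cdot),u_x(t,\cdot)\in L^2_{loc}(I)$ and the positive Radon measures $\mu_\pm^t$ on $I$ are weakly continuous in $t\in[0,T]$.
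\item[(b)] For every $t$ one has $\mu_-^t\ge|R|^2dx$ and $\mu_+^t\ge|S|^2dx$.
\item[(c)] The equations (\ref{em}) and (\ref{sys}) hold in the sense of distributions on $]0,T[\,\times I$.
\end{itemize}
Its {\em initial data} are the values $(u_0,u_1,\mu^0_-,\mu^0_+)$ of $(u,u_t,\mu_-,\mu_+)$ at $t=0$.

By a {\em modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty[\,$, with $\omega(0)=0$ and $\omega(s)>0$ for $s>0$. We write $H\in C^\omega_{loc}$ if on every bounded set $|H(u)-H(v)|\le C\omega(|u-v|)$ for some $C$. We can now state the main theorem.

{\bf Theorem 2.} {\it Let $c:\R^N\to[c_0,M]$ be locally Lipschitz continuous, with $c_0>0$. Let $B_{ij},g\in C^\omega_{loc}$, where
\begin{equation}\label{osg}
\int_0^1\frac{ds}{\sqrt{s\,\omega(s)}}=\infty .
\end{equation}
Then two relaxed solutions on $[0,T]\times I$ with the same initial data coincide, together with their measures, on the set
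\[
\bigl\{(t,x)\,;\ 0\le t\le T,\ \ [x-Mt,\,x+Mt]\subset I\bigr\}.
\]
In particular, if $c$ satisfies (\ref{cb}) and $c'\in C^\omega_{loc}$, then (\ref{vwe}) has at most one conservative solution.}

Near the origin one can take $\omega(s)=s\ln^2 s$, so that even Osgood's condition on $c'$ is not needed. The initial energy may have singular parts, and may be infinite.

For the scalar equation, relaxed solutions exist and describe all weak limits of conservative ones. We call $(u_0,u_1,\mu^0_\pm)$ {\em finite energy data} if $u_0\in H^1_{loc}(\R)$, $u_1\in L^2(\R)$, and $\mu^0_\pm$ are finite measures satisfying (b). A sequence of such data {\em converges weakly} if the total masses stay bounded, $u_0$ converges locally uniformly, and $u_1,\mu^0_\pm$ converge weakly.

{\bf Theorem 3.} {\it Let $c\in C^1(\R)$ satisfy (\ref{cb}), and let $T>0$.
\begin{itemize}
\item[(1)] For all finite energy data, (\ref{rel}) has a relaxed solution on $[0,T]\times\R$.
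\item[(2)] Let $c'\in C^\omega_{loc}$, with $\omega$ as in (\ref{osg}). If the data converge weakly, the solutions converge to the solution with the limit data: $u$ locally uniformly, and $\mu^t_\pm$ weakly for every $t$.
\item[(3)] If $c$ is smooth, every relaxed solution with finite energy data is such a limit of conservative solutions. If $\mu^0_-=R^2(0,\cdot)dx$ and $\mu^0_+=S^2(0,\cdot)dx$, it is itself conservative.
\end{itemize}}

Thus, in the setting of Theorem 1, properties (ii) and (iii) follow from the equations. Our last result shows that (\ref{osg}) cannot be weakened, even within the class of Definition 1.

{\bf Theorem 4.} {\it Let $\omega$ be a modulus for which (\ref{osg}) fails. Then there are a speed $c$ satisfying (\ref{cb}), with $c'\in C^\omega_{loc}$, compactly supported data $u_0\in H^1(\R)$, $u_1\in L^2(\R)$, and a time $T>0$, such that (\ref{vwe}) has a continuum of conservative solutions on $[0,T]\times\R$.}

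In particular, uniqueness can fail for $c\in C^{1,\gamma}$, for every $\gamma<1$.

Under the assumptions of Definition 2 one does not know beforehand that (\ref{bal}) holds, and these are the identities used in \cite{BCZ} to select characteristics. Our proof of Theorem 2 does not use characteristics. It rests on two observations.
\begin{itemize}
\item By (\ref{em}), for any constant $\Lambda$ there are potentials $\tau,\xi$ with
\[
d\tau=(\Lambda+e)\,dt+\frac nc\,dx,\qquad d\xi=cn\,dt+(\Lambda+e)\,dx .
\]
Formally, $d\xi\pm c\,d\tau=(\Lambda+\mu_\mp)(dx\pm c\,dt)$. Hence the wave speed is still $c$ in the variables $(\tau,\xi)$. Moreover, by (b), $t$, $x$ and $u$ become Lipschitz continuous functions of these variables.
\item In the new variables the nonlinear terms are null forms and Jacobians. For two solutions, their difference is a divergence, up to an error that contains no derivatives of the difference of the solutions. This yields an $L^2$ estimate of the type $Y''\le C\omega(Y)$.
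\end{itemize}

The potentials of (\ref{em}) appear in \cite{HR}, as dependent variables. Taking the potential of a conservation law as an independent variable is the classical passage to Lagrangian coordinates, see \cite{W}. The use of the null structure to compare weak solutions is familiar from wave maps \cite{Z}. The integral in (\ref{osg}) is the one in V\'azquez's strong maximum principle \cite{V}. The proof of Theorem 4 exploits the fact that a point mass of energy need not spread out where $c'(u)=0$, see \cite{GG}. We do not treat the $x$-dependent coefficients of \cite{CCDS}, nor the dissipative solutions of \cite{BH}.

The rest of the paper proceeds in this order. Section 2 collects estimates on mollified solutions and shows that conservative solutions are relaxed solutions. The new coordinates are constructed in Section 3, and the equations are transformed in Section 4. Theorems 2, 3 and 4 are proved in Sections 5, 6 and 7.

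\section{Mollified variables and conservation of momentum}

Let $c:\R^N\to[c_0,M]$ be locally Lipschitz continuous, and let $(u,\mu_\pm)$ satisfy (a) and (b). After a translation, consider a rectangle
\[
\Q\doteq[0,T]\times[-L,L],\qquad\hbox{with}\quad[-L-\ve_0,L+\ve_0]\subset I .
\]
By weak continuity, $e^t([-L-\ve_0,L+\ve_0])\le E$ for some $E$ and all $t$. Notice that $|n|\le e$, and that $|u_t|^2+c^2|u_x|^2\le e$ by (b).

Let $\rho_\ve\ge0$ be a standard even mollifier supported in $[-\ve,\ve]$, with $\ve<\ve_0$. We write $\av f\doteq\rho_\ve*f$ for the convolution in the variable $x$ only, and define on $\Q$
\[
u^\ve\doteq\av u,\qquad k\doteq c(u^\ve),\qquad\eta(t,x)\doteq\int_{x-\ve}^{x+\ve}\bigl(|u_t|^2+|u_x|^2\bigr)(t,y)\,dy .
\]
By (a), $u^\ve$ is of class $C^1$ and converges uniformly to $u$. In what follows, the constants $C$ and the symbols $O(\cdot)$ do not depend on $\ve$. We have $\eta\le C$, and $\sup_x\eta(t,x)\to0$ for each $t$. Therefore
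\begin{equation}\label{eta}
\lim_{\ve\to0}\int_0^T\sup_{|x|\le L}\eta(t,x)\,dt=0 .
\end{equation}
Cauchy's inequality and the bound $\rho_\ve\le C/\ve$ give
\begin{equation}\label{osc}
\sup_{|y-x|\le\ve}\bigl|c(u(t,y))-k(t,x)\bigr|\le C\sqrt{\ve\eta},\qquad\av{|u_t|+|u_x|}\le C\sqrt{\eta/\ve},\qquad\av e\le C/\ve .
\end{equation}
The product of the first two quantities is $O(\eta)$. In particular,
\begin{equation}\label{com}
\begin{aligned}
\av{cu_x}&=k\av{u_x}+O(\eta),&\av{c^2u_x}&=k^2\av{u_x}+O(\eta),\\
\av{cn}&=k\av n+O(\sqrt{\ve\eta}\,\av e),\qquad&\av{n/c}&=\av n/k+O(\sqrt{\ve\eta}\,\av e).
\end{aligned}
\end{equation}

{\bf Lemma 1.} {\it Let $c\in C^1(\R)$ satisfy (\ref{cb}). Then every conservative solution of (\ref{vwe}) is a relaxed solution of (\ref{rel}), with $\mu^0_-=R^2(0,\cdot)dx$ and $\mu^0_+=S^2(0,\cdot)dx$.}

{\bf Proof. 1.} Conditions (a), (b) and the values of $\mu^0_\pm$ follow from the assumed continuity and from (i)--(ii). By (ii)--(iii), for a.e.\ $t$ we have $c'(u)\,e=c'(u)(u_t^2+c^2u_x^2)\,dx$. Hence the right hand side of (\ref{rel}) equals $-cc'u_x^2$, and (\ref{rel}) reduces to (\ref{vwe}). The sum of the equations (\ref{bal}) is the first law in (\ref{em}). It remains to prove the second.

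{\bf 2.} We use a mollified version of the interaction potential in \cite{BCZ}. Take $0\le\phi\in C_c^\infty(]0,T[\,\times\R)$ and set $\nu_\pm\doteq\phi\mu_\pm$. These measures satisfy (\ref{bal}) with sources whose total variation is integrable in time. Let $H(x)\doteq\int_{-\infty}^x\rho_\ve$. The function
\[
t\mapsto\iint H(x-y)\,d\nu_-^t(x)\,d\nu_+^t(y)
\]
is absolutely continuous and vanishes at $t=0,T$. Its derivative is
\[
-\iint\rho_\ve(x-y)\bigl[c(u(t,x))+c(u(t,y))\bigr]\,d\nu_-^t(x)\,d\nu_+^t(y)
\]
plus the contribution of the sources. The latter is bounded in $L^1(0,T)$ uniformly in $\ve$, because $0\le H\le1$. Now integrate in time, and recall that $\av S^2\le\av{\mu_+}$ and $\av R^2\le\av{\mu_-}$. Choosing $\phi=1$ near a given compact set $\mathcal K\subset\,]0,T[\,\times\R$, for small $\ve$ we obtain
\begin{equation}\label{int}
\iint_{\mathcal K}\av S^2\,d\mu_-^t\,dt+\iint_{\mathcal K}\av R^2\,d\mu_+^t\,dt\le C .
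\end{equation}

{\bf 3.} Let $\vp$ be smooth and supported in $\mathcal K$. By (\ref{osc})--(\ref{com}) we have $u^\ve_t-c(u)u^\ve_x=\av S+O(\eta)$. Testing the first equation in (\ref{bal}) with the $C^1$ function $\vp/k$, we find
\[
\iint\Bigl[\frac{\vp_t-c\vp_x}{k}-\vp\,\frac{c'(u^\ve)}{k^2}\bigl(\av S+O(\eta)\bigr)\Bigr]d\mu_-^t\,dt+\iint\frac{\vp f}k\,dxdt=0 .
\]
Let $\ve\to0$. The term $O(\eta)$ disappears by (\ref{eta}). In the term containing $\av S$, the singular part of $\mu_-^t$ contributes nothing in the limit. Indeed (\ref{int}) holds, and $c'(u^\ve)\to0$ uniformly on $\mathcal K\cap\{c'(u)=0\}$. On the absolutely continuous part, $\av S\to S$ almost everywhere, and hence by (\ref{int}) also in $L^1(\mathcal K;R^2dxdt)$. The same argument applies to $\mu_+$. Therefore
\[
\Bigl(\frac{\mu_-}c\Bigr)_t-(\mu_-)_x=\frac fc-\frac{c'}{c^2}R^2S,\qquad
\Bigl(\frac{\mu_+}c\Bigr)_t+(\mu_+)_x=-\frac fc-\frac{c'}{c^2}RS^2 .
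\]
The two right hand sides are equal. Subtracting, we get the second law in (\ref{em}).\eop

\section{Lipschitz continuity in energy-momentum coordinates}

Let $(u,\mu_\pm)$ be a relaxed solution of (\ref{sys}). For a constant $\Lambda\ge1$, consider the continuous functions
\[
h\doteq\Lambda+\av e,\qquad p\doteq\av{n/c},\qquad q\doteq\av{cn},\qquad w\doteq\Lambda+\av{\mu_-},\qquad z\doteq\Lambda+\av{\mu_+}.
\]
Observe that
\begin{equation}\label{wz}
w=h+\av n,\qquad z=h-\av n,\qquad wz\ge\Lambda h,\qquad|\av R|\le w,\qquad|\av S|\le z .
\end{equation}
The last two bounds follow from (b), since for example $|\av R|\le\av{\mu_-}^{1/2}$.

Mollifying (\ref{em}) gives $h_t=q_x$ and $p_t=h_x$. Hence there is a unique $C^1$ map $\Phi^\ve=(\tau^\ve,\xi^\ve):\Q\to\R^2$ with $\Phi^\ve(0,0)=0$ and
\[
D\Phi^\ve=\begin{pmatrix}\tau^\ve_t&\tau^\ve_x\\ \xi^\ve_t&\xi^\ve_x\end{pmatrix}=\begin{pmatrix}h&p\\ q&h\end{pmatrix}.
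\]
We denote its determinant by $J\doteq h^2-pq$.

{\bf Lemma 2.} {\it There are constants $K,\Lambda_0\ge1$ such that, for all $\Lambda\ge\Lambda_0$ and $\ve<\ve_0$,
\begin{equation}\label{KJ}
|\tau^\ve-\Lambda t|\le K,\qquad|\xi^\ve-\Lambda x|\le K,\qquad J\ge\tfrac12wz .
\end{equation}
Set $\tau_1\doteq\Lambda T-K$, $\xi_1\doteq\Lambda L-K$ and $\Omega\doteq\,]-2K,\tau_1[\,\times\,]-\xi_1,\xi_1[\,$. Then $\Phi^\ve$ is a $C^1$ diffeomorphism from $(\Phi^\ve)^{-1}(\Omega)$ onto a set
\[
D^\ve=\{(\tau,\xi)\in\Omega\,;\ \tau\ge\gamma^\ve(\xi)\},
\]
where $|\gamma^\ve|\le K$ and $|(\gamma^\ve)'|\le1/c_0$. The graph of $\gamma^\ve$ corresponds to $t=0$.}

{\bf Proof. 1.} The functions $\tau^\ve-\Lambda t$ and $\xi^\ve-\Lambda x$ do not depend on $\Lambda$ and vanish at the origin. At each time, their first derivatives are bounded in $L^1([-L,L])$ by a multiple of $E$. This bounds their oscillation in $x$, and also the time derivative of their mean over $[-L,L]$. The first two estimates in (\ref{KJ}) follow.

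{\bf 2.} Fix $t$ and write $c_y\doteq c(u(t,y))$. Symmetrizing the double integral that gives $pq$, we obtain
\[
pq-\av n^2=\iint\rho_\ve(x-y)\rho_\ve(x-y')\,\frac{(c_y-c_{y'})^2}{2c_yc_{y'}}\,dn^t(y)\,dn^t(y').
\]
By (\ref{osc}), this is at most $C\ve\eta\av e^2\le C_1h$ in absolute value, with $C_1$ independent of $\ve$ and $\Lambda$. Since $h^2-\av n^2=wz\ge\Lambda h$, we get $J\ge wz/2$ as soon as $\Lambda\ge2C_1$. We also take $\Lambda_0$ so large that $\tau_1>K$ and $\xi_1>0$.

{\bf 3.} Let $|\xi|<\xi_1$. By (\ref{KJ}), and since $\xi^\ve_x>0$, for each $t$ there is exactly one $x\in\,]-L,L[$ with $\xi^\ve(t,x)=\xi$. Along the curve so defined one has $d\tau^\ve/dt=J/h>0$. Thus $\tau^\ve$ increases from a value $\gamma^\ve(\xi)\in[-K,K]$ to a value $\ge\tau_1$. Finally, $|(\gamma^\ve)'|=|p|/h\le1/c_0$.\eop

Fix $\Lambda\ge\Lambda_0$. Let $(t^\ve,x^\ve):D^\ve\to\Q$ be the inverse of $\Phi^\ve$, and set $U^\ve\doteq u^\ve(t^\ve,x^\ve)$. Through this map, every function on $\Q$ will also be regarded as a function on $D^\ve$. The operators $\nabla$ and $\dv$ refer to the variables $(\tau,\xi)$. For $j=1,\dots,N$ we introduce the vector field
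\begin{equation}\label{Zeps}
Z^{\ve,j}\doteq\frac1J\Bigl(h\av{u^j_t}-p\av{c^2u^j_x},\ \ q\av{u^j_t}-h\av{c^2u^j_x}\Bigr).
\end{equation}
By the chain rule, every $C^1$ function $\vp(\tau,\xi)$ satisfies
\begin{equation}\label{piola}
J\,Z^{\ve,j}\cdot\nabla\vp=\av{u^j_t}\,(\vp\circ\Phi^\ve)_t-\av{c^2u^j_x}\,(\vp\circ\Phi^\ve)_x .
\end{equation}

{\bf Lemma 3.} {\it The functions $\nabla t^\ve$, $\nabla x^\ve$, $\nabla U^\ve$ and $Z^{\ve,j}$ are bounded on $D^\ve$, uniformly in $\ve$. Moreover,
\begin{equation}\label{conf}
t^\ve_\tau=x^\ve_\xi,\qquad x^\ve_\tau=k^2t^\ve_\xi+O(\sqrt\ve),\qquad
\lim_{\ve\to0}\bigl\|Z^{\ve,j}-(U^{\ve,j}_\tau,-k^2U^{\ve,j}_\xi)\bigr\|_{L^1(D^\ve)}=0 .
\end{equation}}

{\bf Proof. 1.} Inverting $D\Phi^\ve$ we find
\begin{equation}\label{inv}
t^\ve_\tau=x^\ve_\xi=\frac hJ,\qquad t^\ve_\xi=-\frac pJ,\qquad x^\ve_\tau=-\frac qJ .
\end{equation}
These are bounded, because $|p|+|q|\le Ch$ and $J\ge h/2$. By (\ref{com}), $k^2p-q=O(\sqrt\ve\,h)$. This gives the second relation in (\ref{conf}).

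{\bf 2.} Using (\ref{osc}), (\ref{com}) and (\ref{wz}), we compute
\begin{align*}
J\,U^\ve_\tau&=h\av{u_t}-q\av{u_x}=h\av{u_t}-k\av n\av{u_x}+O(\eta h)\\
&=\tfrac12\bigl(z\av R+w\av S\bigr)+O(\eta h),\\[1mm]
k^2J\,U^\ve_\xi&=k^2h\av{u_x}-k^2p\av{u_t}=k^2h\av{u_x}-k\av n\av{u_t}+O(\eta h)\\
&=\tfrac k2\bigl(z\av R-w\av S\bigr)+O(\eta h).
\end{align*}
By (\ref{wz}), both expressions are $O(wz)=O(J)$. Hence $\nabla U^\ve$ is bounded.

{\bf 3.} The same replacements in (\ref{Zeps}) yield
\[
J\,Z^{\ve,j}=\Bigl(h\av{u^j_t}-k\av n\av{u^j_x},\ k\av n\av{u^j_t}-k^2h\av{u^j_x}\Bigr)+O(\eta h)=J\,(U^{\ve,j}_\tau,-k^2U^{\ve,j}_\xi)+O(\eta h).
\]
Thus $Z^{\ve,j}$ is bounded. Since $d\tau d\xi=J\,dtdx$, the norm in (\ref{conf}) is at most
\[
C\iint_\Q\eta h\,dxdt\le C(2\Lambda L+E)\int_0^T\sup_x\eta\,dt .
\]
This tends to zero by (\ref{eta}).\eop

\section{The equations in the new coordinates}

Let $(u,\mu_\pm)$ and $(\bar u,\bar\mu_\pm)$ be two relaxed solutions with the same initial data. A bar will mark all quantities related to the second one. We use the same constants $K,\Lambda$ for both. The map $\Phi^\ve(0,\cdot)$ depends only on the initial data. Hence the two solutions have the same domain $D^\ve$, and $(t^\ve,x^\ve,U^\ve)=(\bar t^\ve,\bar x^\ve,\bar U^\ve)$ on the graph of $\gamma^\ve$.

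We extend these maps to $\Omega$ by making them independent of $\tau$ below the graph. By Lemmas 2 and 3, the extensions are uniformly bounded and uniformly Lipschitz continuous. Along a sequence $\ve\to0$ we thus have uniform convergence
\[
\gamma^\ve\to\gamma,\qquad(t^\ve,x^\ve,U^\ve)\to(t,x,U),\qquad(\bar t^\ve,\bar x^\ve,\bar U^\ve)\to(\bar t,\bar x,\bar U),
\]
with Lipschitz continuous limits. Setting $D\doteq\{(\tau,\xi)\in\Omega\,;\ \tau>\gamma(\xi)\}$, we have
\begin{equation}\label{lim}
U=u(t,x),\quad\bar U=\bar u(\bar t,\bar x)\quad\hbox{on }\Omega,\qquad\quad(t,x,U)=(\bar t,\bar x,\bar U)\quad\hbox{on }\Omega\setminus D .
\end{equation}
In this section and the next, $c=c(U)$ and $\bar c=c(\bar U)$ as functions of $(\tau,\xi)$. On $D$ we define the bounded functions
\begin{equation}\label{ZF}
\begin{gathered}
Z^j\doteq(U^j_\tau,-c^2U^j_\xi),\qquad\Theta\doteq t_\tau-\Lambda(t_\tau x_\xi-t_\xi x_\tau),\\
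F\doteq\sum_{i,j}B_{ij}(U)\,\nabla U^i\cdot Z^j-g(U)\,\Theta .
\end{gathered}
\end{equation}

{\bf Lemma 4.} {\it On $D$ one has
\begin{equation}\label{new}
t_\tau=x_\xi,\qquad x_\tau=c^2t_\xi,\qquad\dv Z^j=F^j,
\end{equation}
and likewise for the second solution. Moreover, for every $\vp\in C^1_c(\Omega)$,
\begin{equation}\label{diff}
\iint_D\bigl[(Z^j-\bar Z^j)\cdot\nabla\vp+(F^j-\bar F^j)\,\vp\bigr]\,d\tau d\xi=0 .
\end{equation}}

{\bf Proof. 1.} Every compact subset of $D$ lies in the interior of $D^\ve$ for small $\ve$. On such sets, Lemma 3 gives the first two equations in (\ref{new}), and the weak convergence $Z^{\ve,j}\rightharpoonup Z^j$. By (\ref{inv}) and the weak continuity of Jacobian determinants,
\begin{equation}\label{Th}
\Theta^\ve\doteq\frac{\av e}J=t^\ve_\tau-\Lambda(t^\ve_\tau x^\ve_\xi-t^\ve_\xi x^\ve_\tau)\ \rightharpoonup\ \Theta,\qquad\quad\frac{\av{n/c}}J=-t^\ve_\xi\ \rightharpoonup\ -t_\xi .
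\end{equation}

{\bf 2.} Call $\mathcal F$ the right hand side of (\ref{sys}). Then $\av{u_t}_t-\av{c^2u_x}_x=\av{\mathcal F}$, and $\av{\mathcal F}$ is bounded in $L^1(\Q)$. The function $\av{u_t}$ is continuous up to $t=0$. If $\vp\in C^1_c(\Omega)$, then by (\ref{KJ}) $\vp\circ\Phi^\ve$ vanishes near the sides $t=T$ and $x=\pm L$ of $\Q$. Using it as a test function and recalling (\ref{piola}), we obtain
\begin{equation}\label{weak}
\iint_{D^\ve}\Bigl[Z^{\ve,j}\cdot\nabla\vp+\frac{\av{\mathcal F^j}}J\,\vp\Bigr]d\tau d\xi=-\int_{-L}^L\av{u_1^j}(x)\,\vp(\Phi^\ve(0,x))\,dx .
\end{equation}
The right hand side is the same for the two solutions.

{\bf 3.} The mollifications of $u_t$, $u_x$ and $c^2u_x$ converge in $L^2(\Q)$. By uniform continuity, $\av{g(u)e}-g(u^\ve)\av e\to0$ in $L^1(\Q)$. Consequently
\[
\av{\mathcal F}-\sum_{i,j}B_{ij}(u^\ve)\bigl(\av{u^i_t}\av{u^j_t}-\av{u^i_x}\av{c^2u^j_x}\bigr)+g(u^\ve)\av e\ \to\ 0\qquad\hbox{in }L^1(\Q).
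\]
By (\ref{piola}) with $\vp=U^{\ve,i}$, this implies
\begin{equation}\label{Fe}
\Bigl\|\frac{\av{\mathcal F}}J-F^\ve\Bigr\|_{L^1(D^\ve)}\to0,\qquad F^\ve\doteq\sum_{i,j}B_{ij}(U^\ve)\,\nabla U^{\ve,i}\cdot Z^{\ve,j}-g(U^\ve)\,\Theta^\ve .
\end{equation}

{\bf 4.} The products in $F^\ve$ are handled by the usual div-curl argument. Let $\phi\in C_c^1(D)$. By approximation, for small $\ve$ we can use in (\ref{weak}) the Lipschitz function $\phi\,(U^{\ve,i}-U^i)$, for which the right hand side is zero. This gives
\[
\Bigl|\iint\phi\,\nabla(U^{\ve,i}-U^i)\cdot Z^{\ve,j}\,d\tau d\xi\Bigr|\le C\,\|U^\ve-U\|_{L^\infty}\ \to\ 0 .
\]
Hence the bounded functions $\nabla U^{\ve,i}\cdot Z^{\ve,j}$ converge weakly to $\nabla U^i\cdot Z^j$ on compact subsets of $D$. Together with (\ref{Th}), this shows that $F^\ve\rightharpoonup F$ on these sets.

The functions $Z^{\ve,j},F^\ve$ are uniformly bounded and $\gamma^\ve\to\gamma$ uniformly. By (\ref{Fe}), the left hand side of (\ref{weak}) therefore converges to $\iint_D(Z^j\cdot\nabla\vp+F^j\vp)\,d\tau d\xi$, for every $\vp\in C^1_c(\Omega)$. Taking $\vp$ supported in $D$, we get the last equation in (\ref{new}). Subtracting the identities (\ref{weak}) for the two solutions, we get (\ref{diff}).\eop

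\section{Uniqueness of relaxed solutions}

Since $\omega$ is concave and nondecreasing, we have
\begin{equation}\label{conc}
\omega(s)\le\Bigl(1+\frac sr\Bigr)\omega(r)\qquad\hbox{for all }s\ge0,\ r>0,
\end{equation}
and $s\le C\omega(s)$ on bounded intervals. The coefficients $B_{ij}(U)$ and $g(U)$ cannot be differentiated. The next lemma allows us to integrate by parts nevertheless.

{\bf Lemma 5.} {\it Let $H\in C^\omega_{loc}(\R^N)$. Let $\delta$ be a Lipschitz function on $\Omega$ vanishing outside $D$. Let $W$ be a bounded vector field with bounded divergence on $D$, extended by zero to $\Omega$. Then there is a Lipschitz function $G$ with $|G|\le C|\delta|$ such that, in the sense of distributions on $\Omega$,
\[
H(U)\,\nabla\delta\cdot W=\dv(GW)+O\bigl(\omega(|\delta|)\bigr).
\]}

{\bf Proof.} Take $\varrho\in C_c^\infty(\R^N)$ supported in the unit ball, with integral one, and define
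\[
\Gamma(u,s)\doteq s\int H(u+sy)\,\varrho(y)\,dy .
\]
For $s\ne0$ this function is smooth, and
\begin{align*}
\partial_u\Gamma&=-\int\bigl[H(u+sy)-H(u)\bigr]\,\partial_y\varrho\,dy,\\
\partial_s\Gamma&=H(u)+\int\bigl[H(u+sy)-H(u)\bigr]\bigl(\varrho-\dv_y(y\varrho)\bigr)\,dy .
\end{align*}
On bounded sets both integrals are $O(\omega(|s|))$. In particular, $\Gamma$ is $C^1$ across $s=0$. The function $G\doteq\Gamma(U,\delta)$ is thus Lipschitz continuous, with $|G|\le C|\delta|$ and
\[
\nabla G=H(U)\nabla\delta+O\bigl(\omega(|\delta|)\bigr).
\]
If $\vp\in C^1_c(\Omega)$, then $\vp G$ is Lipschitz continuous and vanishes on $\partial D$, so that $\vp G\in W^{1,1}_0(D)$. Therefore
\[
\iint_D\vp\,\nabla G\cdot W=-\iint_DG\,W\cdot\nabla\vp-\iint_D\vp\,G\dv W .
\]
Since $|G\dv W|\le C|\delta|\le C\omega(|\delta|)$ on $D$, the lemma follows.\eop

{\bf Proof of Theorem 2. 1.} In the setting of Section 4, consider the differences
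\[
\theta\doteq t-\bar t,\qquad\chi\doteq x-\bar x,\qquad v\doteq U-\bar U,\qquad d\doteq|\theta|+|\chi|+|v| .
\]
They are Lipschitz continuous on $\Omega$ and vanish outside $D$. By (\ref{new}), a.e.\ on $\Omega$ we have
\begin{equation}\label{d1}
\theta_\tau=\chi_\xi,\qquad\chi_\tau=c^2\theta_\xi+O(d).
\end{equation}
On $D$ we have $Z^j-\bar Z^j=(v^j_\tau,-\bar c^2v^j_\xi)+O(d)$. Hence
\begin{align*}
\nabla U^i\cdot Z^j-\nabla\bar U^i\cdot\bar Z^j&=\nabla v^i\cdot Z^j+\nabla v^j\cdot\bar Z^i+O(d),\\
\Theta-\bar\Theta&=\nabla\theta\cdot(1-\Lambda x_\xi,\ \Lambda x_\tau)+\Lambda\,\nabla\chi\cdot(\bar t_\xi,-\bar t_\tau).
\end{align*}
The fields $Z^j,\bar Z^i$ have bounded divergence on $D$, by (\ref{new}). The two fields in the second line are divergence free. Replacing $B_{ij}(\bar U),g(\bar U)$ by $B_{ij}(U),g(U)$ in $\bar F$ produces an error $O(\omega(d))$. Up to such an error, each component of $F-\bar F$ is therefore a finite sum of terms covered by Lemma 5.

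Since also $Z^j-\bar Z^j=(v^j_\tau,-c^2v^j_\xi)+O(d)$, from (\ref{diff}) we conclude that
\begin{equation}\label{d2}
(v_\tau+A_1)_\tau-(c^2v_\xi+A_2)_\xi=A_3,\qquad|A_1|+|A_2|\le Cd,\qquad|A_3|\le C\omega(d),
\end{equation}
in the sense of distributions on the whole rectangle $\Omega$.

{\bf 2.} The functions $v,A_1,A_2,A_3$ vanish for $\tau<-K$. Set
\[
m(\tau,\xi)\doteq\int_{-K}^\tau A_3(s,\xi)\,ds .
\]
By (\ref{d2}) there is a Lipschitz function $\psi:\Omega\to\R^N$, vanishing for $\tau\le-K$, such that
\begin{equation}\label{d3}
v_\tau=\psi_\xi-A_1+m,\qquad\psi_\tau=c^2v_\xi+A_2 .
\end{equation}
Define
\[
\mathcal E\doteq c^2\theta^2+\chi^2+c^2|v|^2+|\psi|^2,\qquad\mathcal P\doteq2c^2(\theta\chi+v\cdot\psi).
\]
Then $|\mathcal P|\le M\mathcal E$ and $d^2\le C\mathcal E$. Since $c=c(U)$ is Lipschitz continuous on $\Omega$, (\ref{d1}) and (\ref{d3}) yield
\begin{equation}\label{en}
\mathcal E_\tau-\mathcal P_\xi\le C\,\mathcal E+C\,|m|\,\mathcal E^{1/2}\qquad\hbox{a.e.\ on }\Omega .
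\end{equation}

{\bf 3.} Consider the trapezoid
\[
\Delta\doteq\bigl\{(\tau,\xi)\,;\ -K\le\tau<\tau_1,\ \ |\xi|<\xi_1-M(\tau+K)\bigr\}.
\]
Let $\|\cdot\|_\tau$ be the $L^2$ norm on its section at time $\tau$, and set $y(\tau)\doteq\|\mathcal E^{1/2}\|_\tau$. When (\ref{en}) is integrated over a section, the boundary terms have the right sign, because $|\mathcal P|\le M\mathcal E$. Thus $(y^2)'\le Cy^2+Cy\,\|m\|_\tau$, while $y(-K)=0$. By Gronwall's lemma, and since the sections shrink as $\tau$ increases,
\[
y(\tau)\le C\int_{-K}^\tau\|m\|_s\,ds\le C\int_{-K}^\tau\!\int_{-K}^s\|\omega(d)\|_\sigma\,d\sigma\,ds .
\]
Using (\ref{conc}) with $r=y(\sigma)$, we get $\|\omega(d)\|_\sigma\le C\omega(y(\sigma))$. If $y(\sigma)=0$, this bound is trivial. Therefore
\[
y(\tau)\le Y(\tau)\doteq C\int_{-K}^\tau\!\int_{-K}^s\omega(y(\sigma))\,d\sigma\,ds .
\]
We have $Y(-K)=Y'(-K)=0$, $Y'\ge0$ and $Y''\le C\omega(Y)$. Multiplying by $Y'$ and integrating, we find $(Y')^2\le2C\,Y\omega(Y)$. If $Y(\tau)>0$ for some $\tau$, it follows that
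\[
\int_0^{Y(\tau)}\frac{ds}{\sqrt{s\,\omega(s)}}\le\sqrt{2C}\,(\tau+K),
\]
which contradicts (\ref{osg}). We have proved that
\begin{equation}\label{eq}
(t,x,U)=(\bar t,\bar x,\bar U)\qquad\hbox{on }\Delta .
\end{equation}

{\bf 4.} We now return to the original variables. For $\lambda>0$ let
\[
\mathcal K_\lambda\doteq\{(t,x)\,;\ 0\le t\le T-\lambda,\ \ |x|+Mt\le L-\lambda\}.
\]
Since $K$ does not depend on $\Lambda$, we can assume that $\Lambda\lambda>2K(1+M)$. By (\ref{KJ}), all the sets $\Phi^\ve(\mathcal K_\lambda)$ and $\bar\Phi^\ve(\mathcal K_\lambda)$ then lie in a fixed compact subset of $\Delta$.

Given $(t_0,x_0)\in\mathcal K_\lambda$, let $P\in\Delta$ be a limit point of $\Phi^\ve(t_0,x_0)$. Then $(t,x)(P)=(t_0,x_0)$. By (\ref{lim}) and (\ref{eq}),
\[
u(t_0,x_0)=U(P)=\bar U(P)=\bar u(t_0,x_0).
\]
Next, let $\phi$ be continuous and supported in $\mathcal K_\lambda$. Changing variables in the integrals of $\phi\av e$ and $\phi\av{n/c}$, and using (\ref{Th}), we obtain
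\[
\iint\phi\,de^t\,dt=\iint_{D\cap\Delta}\phi(t,x)\,\Theta\,d\tau d\xi,\qquad
\iint\frac\phi{c(u)}\,dn^t\,dt=-\iint_{D\cap\Delta}\phi(t,x)\,t_\xi\,d\tau d\xi .
\]
By (\ref{eq}), the right hand sides are the same for the two solutions. Letting $\lambda\to0$ and using the continuity in time, we see that $u=\bar u$ and $\mu^t_\pm=\bar\mu^t_\pm$ on the interval $|x|<L-Mt$, for every $t\in[0,T]$. Up to a translation, $[-L,L]$ was an arbitrary compact subinterval of $I$. This proves the first statement of the theorem.

The second statement follows from Lemma 1, because $B_{11}=g=c'/2c\in C^\omega_{loc}$.\eop

\section{Existence and weak continuity}

In this section $N=1$ and $I=\R$.

{\bf Lemma 6.} {\it Let the speeds $c_\nu$ satisfy (\ref{cb}) and converge to $c$ in $C^1_{loc}$. Let $(u_\nu,\mu_{\pm,\nu})$ be relaxed solutions of (\ref{rel}) with speed $c_\nu$, whose data have finite energy and converge weakly. Then a subsequence converges, in the sense of Theorem 3 (2), to a relaxed solution with speed $c$ and with the limit data.}

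{\bf Proof. 1.} Since $|c_\nu n_\nu|\le Me_\nu$, the first law in (\ref{em}) gives $e^t_\nu(\R)\le e^0_\nu(\R)\le C$. Hence $u_{\nu,t}$ and $u_{\nu,x}$ are bounded in $L^\infty([0,T];L^2)$, and the $u_\nu$ are uniformly H\"older continuous with exponent $1/2$. For $\phi\in C_c^\infty(\R)$, the equations (\ref{em})--(\ref{rel}) show that the integrals of $\phi$ against $u_{\nu,t}\,dx$, $e_\nu^t$ and $n^t_\nu/c_\nu(u_\nu)$ are uniformly Lipschitz continuous in $t$.

By Ascoli's theorem, along a subsequence $u_\nu\to u$ locally uniformly, while $u_{\nu,t}$, $u_{\nu,x}$ and $\mu^t_{\pm,\nu}$ converge weakly for every $t$, with weakly continuous limits. The equations (\ref{em}) pass to the limit. So does (b), by weak lower semicontinuity of weighted $L^2$ norms.

{\bf 2.} The equation (\ref{rel}) is equivalent to
\begin{equation}\label{lin}
\bigl(c^{-1/2}u_t\bigr)_t-\bigl(c^{3/2}u_x\bigr)_x=-\frac{c'}{2c^{3/2}}\,e .
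\end{equation}
Indeed, by mollification, both equations can be tested with continuous, compactly supported functions in $H^1$. One passes from one equation to the other by multiplying the test function by $c(u)^{\pm1/2}$. Since (\ref{lin}) is linear in $(u_t,u_x,e)$, it is preserved in the limit.\eop

{\bf Proof of Theorem 3. 1.} Let finite energy data be given, and call $R_0,S_0$ the corresponding functions (\ref{RS}). Choose smooth speeds $c_\nu$ satisfying (\ref{cb}), converging to $c$ uniformly and in $C^1_{loc}$. Choose bounded sequences $r_\nu,s_\nu$ in $L^2$, supported on sets whose Lebesgue measure tends to zero, such that
\[
r_\nu^2\,dx\rightharpoonup\mu^0_--R_0^2\,dx,\qquad s_\nu^2\,dx\rightharpoonup\mu^0_+-S_0^2\,dx .
\]
To do this, approximate each of the two positive measures by a finite sum of point masses, and replace each point mass by a narrow bump. Notice that $r_\nu$, $s_\nu$, $R_0r_\nu$ and $S_0s_\nu$ tend to zero in $L^1$. Define
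\[
u_{0,\nu}(x)\doteq u_0(x)+\int_{-\infty}^x\frac{r_\nu-s_\nu}{2c(u_0)}\,dy,\qquad u_{1,\nu}\doteq u_1+\frac{r_\nu+s_\nu}2 .
\]
Then $u_{0,\nu}\to u_0$ uniformly. The functions $u_{1,\nu}\pm c_\nu(u_{0,\nu})(u_{0,\nu})_x$ differ from $R_0+r_\nu$ and $S_0+s_\nu$ by terms that tend to zero in $L^2$. Hence their squares converge weakly to $\mu^0_-$ and $\mu^0_+$.

The existence part of Theorem 1 provides conservative solutions with these data and with speeds $c_\nu$. By Lemmas 1 and 6, a subsequence converges to a relaxed solution with the given data. This proves (1).

{\bf 2.} Statement (2) follows from Lemma 6, because by Theorem 2 all convergent subsequences have the same limit. If $c$ is smooth, we can take $c_\nu=c$ in step 1, and the first part of (3) follows from uniqueness. For the second part, the solution given by Theorem 1 is by Lemma 1 a relaxed solution with the same data. By Theorem 2, it is the only one.\eop

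\section{Optimality of the modulus of continuity}

To prove Theorem 4, we construct a solution that emerges from a point mass of energy, placed where $c'(u)=0$. Reversing it in time, we obtain a solution whose energy collapses to a point. The point mass can then travel for an arbitrary time before it spreads out again.

{\bf Proof of Theorem 4. 1.} We can assume that $\omega(1)=1$. Define
\[
\kappa(u)\doteq\begin{cases}0&\hbox{if }u\le0,\\ \omega(u)&\hbox{if }0\le u\le1,\\ \max\{2-u,0\}&\hbox{if }u\ge1,\end{cases}
\qquad\quad c(u)\doteq\exp\Bigl(-4\int_0^u\kappa(s)\,ds\Bigr).
\]
Then (\ref{cb}) holds. Moreover $c'=-4c\kappa\in C^\omega_{loc}$, $c(0)=1$ and $c'(0)=0$.

Let $\ell\doteq1/32$. On the square $(X,Y)\in[0,2\ell]^2$, consider the integral system
\begin{equation}\label{ab}
\begin{aligned}
a&={\bf 1}_{\{X>\ell\}}+\int_0^Y\kappa m\alpha\,dY',\qquad&\alpha&=1+\int_0^X\kappa ma\,dX',\\
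b&={\bf 1}_{\{X\le\ell\}}+\int_0^Y\kappa m\beta\,dY',&\beta&=\int_0^X\kappa mb\,dX',\\
U&=\int_0^X\!\!\int_0^Y\kappa m^2\,dY'dX',
\end{aligned}
\end{equation}
where $\kappa=\kappa(U)$ and $m\doteq a\beta+b\alpha$. This is a form of the characteristic system of \cite{BZ,HR}, written in variables that make it monotone.

Consider the measurable functions with $0\le a,b,\alpha,\beta\le2$ and $0\le U\le1$. For these $m\le8$, so the right hand side of (\ref{ab}) maps this set into itself. It also preserves the pointwise order. The iterates starting from $a=b=\alpha=\beta=2$, $U=1$ thus decrease pointwise. By dominated convergence, their limit solves (\ref{ab}).

{\bf 2.} We claim that $U>0$ for $X,Y>0$. Set
\[
s_j\doteq2^{-j},\qquad h_j\doteq\sqrt{2s_j/\omega(s_j)},\qquad r_j\doteq\sum_{i>j}h_i .
\]
We have $h_j\le2\sqrt2\int_{s_j/2}^{s_j}ds/\sqrt{s\,\omega(s)}$. Since (\ref{osg}) fails, $r_j$ is finite and tends to zero. We show by induction that every iterate satisfies
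\[
U\ge s_j\quad\hbox{on }[r_j,2\ell]^2,\qquad\hbox{for all $j\ge0$ such that }r_j\le\ell .
\]
This is true for $U=1$. Assume that it holds for some iterate. On $[r_{j+1},r_j]^2$, this iterate satisfies $\kappa(U)\ge\omega(s_{j+1})$ and $m\ge b\alpha\ge1$. Hence, on $[r_j,2\ell]^2$, the next iterate satisfies $U\ge h_{j+1}^2\,\omega(s_{j+1})=s_j$. The claim follows. By (\ref{ab}), it implies that $a>0$ for $X,Y>0$.

{\bf 3.} The function $U$ is Lipschitz continuous. For fixed $X$, the pair $(a,b)$ solves a linear ODE in $Y$, whose coefficients are uniformly continuous in $X$. The same holds for $(\alpha,\beta)$, with the variables exchanged. Thus all these functions are continuous on each side of the line $X=\ell$. From (\ref{ab}) we get $(ab)_Y=(\alpha\beta)_X=\kappa m^2$, and hence $U_X=ab$, $U_Y=\alpha\beta$. Using $c'=-4c\kappa$, we also find
\[
(a^2)_Y=(\alpha^2)_X,\qquad(ca^2)_Y=-(c\alpha^2)_X .
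\]
There are therefore piecewise $C^1$ functions $t,x$, vanishing at the origin, with
\[
t_X=a^2,\qquad t_Y=\alpha^2,\qquad x_X=ca^2,\qquad x_Y=-c\alpha^2 .
\]
For $X=0$ one has $(t,x)=(Y,-Y)$. For $Y=0$ one has $t=x=\max\{X-\ell,0\}$.

Let $0<s<\ell$. Since $t_Y\ge1$, the level set $\{t=s\}$ is a graph over $0\le X\le\ell+s$. Along it $dx/dX=2ca^2$, so that $x$ increases strictly from $-s$ to $s$. Hence $(X,Y)\mapsto(t,x)$ is a piecewise $C^1$ diffeomorphism from $\{X>0,\ Y>0,\ t<\ell\}$ onto the cone $\{|x|<t<\ell\}$, with $dtdx=2ca^2\alpha^2\,dXdY$.

For $0\le t<\ell$, define $u^*(t,x)\doteq U(X,Y)$ inside this cone and $u^*\doteq0$ outside. This function is continuous, because $U$ vanishes on the axes. Inside the cone it is positive, and
\[
R=\frac{U_X}{t_X}=\frac ba,\qquad S=\frac{U_Y}{t_Y}=\frac\beta\alpha\in[0,2].
\]
On each level set of $t$ we have $R^2dx=2cb^2dX$. It follows that the energy of $u^*$ is bounded, that $R^2dx$ and $S^2dx$ are weakly continuous for $t>0$, and that
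\begin{equation}\label{dir}
R^2dx\rightharpoonup2\ell\,\delta_0,\qquad S^2dx\rightharpoonup0\qquad\hbox{as }t\to0+ .
\end{equation}
Here $\delta_y$ is the unit mass at $y$. The functions $R,S$ are continuous outside three curves and are bounded in $L^2(\R)$. They are thus continuous in $t\in[0,\ell[$ with values in $L^p$, $p<2$, and vanish at $t=0$.

{\bf 4.} We check the equations for $0<t<\ell$. By (\ref{ab}),
\begin{equation}\label{ids}
(2cab)_Y=2c\kappa\,(b\alpha-a\beta)^2,\qquad(2cb^2)_Y=-(2c\beta^2)_X=4c\kappa\,b\beta\,(a\beta-b\alpha).
\end{equation}
Let $\vp\in C^1_c(]0,\ell[\,\times\R)$. Since $\vp_Y=\alpha^2(\vp_t-c\vp_x)$ and $\vp_X=a^2(\vp_t+c\vp_x)$, we have
\begin{align*}
\iint R\,(\vp_t-c\vp_x)\,dxdt&=\iint2cab\,\vp_Y\,dXdY,\\
\iint R^2(\vp_t-c\vp_x)\,dxdt&=\iint2cb^2\,\vp_Y\,dXdY,\\
\iint S^2(\vp_t+c\vp_x)\,dxdt&=\iint2c\beta^2\,\vp_X\,dXdY .
\end{align*}
Integration by parts produces no boundary terms. Indeed, $\beta=0$ for $X=0$. For $Y=0$, we have $\vp=0$ if $X\le\ell$ and $b=0$ if $X>\ell$. Dividing (\ref{ids}) by the Jacobian, we obtain
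\[
R_t-(cR)_x=\kappa\,(R-S)^2=-cc'\,(u^*_x)^2,
\]
together with (\ref{bal}) for $\mu_-=R^2dx$ and $\mu_+=S^2dx$. Since $R_t-(cR)_x=u^*_{tt}-(c^2u^*_x)_x$, the function $u^*$ solves the wave equation. All the sources are integrable up to $t=0$, because the right hand sides in (\ref{ids}) are bounded.

{\bf 5.} The wave equation and (\ref{bal}) are invariant under translations and under $(t,x)\mapsto(-t,-x)$. Let $t_*\doteq\ell/2$ and $T\doteq\ell$. For each $\sigma\in[0,t_*]$ define
\[
u^\sigma(t,x)\doteq\begin{cases}u^*(t_*-t,\,-x)&\hbox{if }0\le t<t_*,\\ 0&\hbox{if }t_*\le t\le t_*+\sigma,\\ u^*(t-t_*-\sigma,\ x+\sigma)&\hbox{if }t_*+\sigma<t\le T .\end{cases}
\]
On the middle interval take $\mu^t_-\doteq2\ell\,\delta_{t_*-t}$ and $\mu^t_+\doteq0$. These measures satisfy (\ref{bal}) because $c(0)=1$, and (iii) because $c'(0)=0$. At all other times take $\mu^t_-\doteq R^2dx$ and $\mu^t_+\doteq S^2dx$.

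By step 3, and in particular by (\ref{dir}), both the derivatives of $u^\sigma$ and the measures are continuous in time across $t_*$ and $t_*+\sigma$. Hence the wave equation and (\ref{bal}) hold on the whole strip $]0,T[\,\times\R$. Since the supports are bounded, (i) follows by adding the two equations in (\ref{bal}). Each $u^\sigma$ is therefore a conservative solution.

All these solutions have the same compactly supported initial data in $H^1\times L^2$. They are distinct, because $u^\sigma(t,\cdot)\equiv0$ exactly when $t\in[t_*,t_*+\sigma]$.\eop

\end{document}
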